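# One boundary measurement for fractional diffusion: a short proof without inverse spectral theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kian, Li, Liu and Yamamoto proved that one partial boundary measurement for $\rho\,\partial_t^\alpha u-\operatorname{div}(a\nabla u)+cu=0$ determines any two of $\rho,a,c$. We give a short proof that uses no Mittag-Leffler functions and quotes no theorem on inverse problems. It also shows that their hypotheses on the boundary behaviour of the coefficients are unnecessary.

## 1. The result

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected $C^{1,1}$ domain. Call $(\rho,a,c)$ *admissible* if
$$\rho\in L^\infty(\Omega),\quad \operatorname{ess\,inf}\rho>0,\qquad 0<a\in C^1(\overline\Omega),\qquad 0\le c\in L^p(\Omega)\ \text{ for some }p>d.$$
We may take $p<\infty$. Put $L=-\operatorname{div}(a\nabla)+B\cdot\nabla+c$, where $B$ is a bounded real vector field. For $0<\alpha<2$, consider
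$$\rho\,\partial_t^\alpha u+Lu=0\ \text{ in }\Omega,\qquad u=\Phi\ \text{ on }\partial\Omega,\tag{1}$$
with the Caputo derivative and zero initial data.

The input is that of [KLLY]. Let $\Gamma'\subset\Gamma_{\rm in}$ and $\Gamma_{\rm out}$ be open subsets of $\partial\Omega$ with
$$\Gamma'\cup\Gamma_{\rm out}=\partial\Omega,\qquad \Sigma:=\Gamma'\cap\Gamma_{\rm out}\neq\emptyset .$$
Let $\chi$ be a smooth cutoff supported in $\Gamma_{\rm in}$ and equal to $1$ on $\Gamma'$. Let $0=t_0<t_1<\dots\to T_0$, and set
$$\Phi(t)=\sum_{k\ge1}\psi_k(t)\,\chi\eta_k .$$
The $\eta_k$ are unit vectors with dense span in $H^{3/2}(\partial\Omega)$. Each $\psi_k\ge0$ is smooth, vanishes on $[0,t_{2k-2}]$, and is a positive constant on $[t_{2k-1},\infty)$. The weights of [KLLY] are absorbed into $\psi_k$, so $\sum\|\psi_k\|_{W^{2,\infty}}<\infty$.

**Theorem 1.** *Fix $\alpha\in(0,2)$ and $B=0$. Let $u_j$ solve (1) for admissible triples $(\rho_j,a_j,c_j)$, $j=1,2$, and suppose that*
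$$a_1\partial_\nu u_1=a_2\partial_\nu u_2\quad\text{on }(0,T_0)\times\Gamma_{\rm out}.\tag{2}$$
*Then there is a positive $\kappa\in C^1(\overline\Omega)\cap H^2(\Omega)$, equal to $1$ on $\partial\Omega$, such that*
$$a_1=\kappa^2a_2,\qquad \rho_1=\kappa^2\rho_2,\qquad c_1=\kappa L_2\kappa.\tag{3}$$
*If $\rho_1=\rho_2$, or $a_1=a_2$, or $c_1=c_2$, then the two triples are equal.*

### Previous work

The main theorem of [KLLY], Theorem 2.2, is the last assertion under additional hypotheses. Depending on the case, it assumes one or both of
$$\nabla a_1=\nabla a_2\ \text{ on }\partial\Omega,\qquad |\rho_1-\rho_2|\le C\operatorname{dist}(\cdot,\partial\Omega)^2.\tag{4}$$
That proof obtains time analyticity from Mittag-Leffler expansions and separates the terms of $\Phi$, following [AS]. It then imports three substantial arguments:

- the extraction of partial boundary spectral data from [KOSY];
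- their completion to full boundary spectral data from [CK1];
- the inverse spectral theorem of [CK2], which is where (4) enters.

Kian [K] simplified the analyticity argument for equations with drift, and also recovered the order, sources and obstacles. His theorem retains (4). I know of no earlier proof that avoids the inverse spectral theorem.

### What is new

Section 3 reduces Theorem 1 directly to the ordinary conductivity equation. One contour integral handles the time variable, and a comparison of inner products handles the partial data. The main new step is to divide by the solution with boundary value $1$ and then fold boundary functions by $f\mapsto|f-\text{const}|$. This identifies the full Dirichlet-to-Neumann map of a $C^1$ conductivity without using (4).

One could stop there and cite the known uniqueness theorem for such conductivities. So that no work is hidden in a citation, Section 4 gives a short, complete proof of that theorem too. Section 5 applies the same reduction to the second theorem of [KLLY], on drifts. We do not discuss the corollaries on manifolds.

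## 2. Preliminaries

Unmarked norms are $L^2$ norms. Besides basic functional and Fourier analysis, Theorem 1 uses two standard facts.

**Elliptic theory** [GT, Theorems 8.1 and 9.15]. The weak maximum principle holds, and $L-c:W^{2,r}\cap W^{1,r}_0\to L^r$ is an isomorphism for $1<r<\infty$. Multiplication by $c$ is bounded from $H^1$ to $L^2$. Hence $\|v\|_{H^2}\le C(\|Lv\|+\|v\|)$ whenever $v\in H_0^1$ and $Lv\in L^2$.

**Unique continuation** [Hö]. Let $v\in H^2(\Omega)$ satisfy $|\Delta v|\le C|\nabla v|+W|v|$ with $W\in L^p$, $p>d$. If $v=\partial_\nu v=0$ on a nonempty open part of $\partial\Omega$, then $v=0$.

Let $P_zf$ be the solution of $(L+z\rho)u=0$ with trace $f$. Weak solutions of (1) have their usual meaning: they are restrictions of functions on $t>0$ whose Laplace transforms satisfy
$$\widehat u(s)=P_{s^\alpha}\widehat\Phi(s)\quad\text{for all large }s.$$
See [K, §3], or [KLLY, §2.1] after subtracting a lift of $\Phi$.

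Define the bilinear form
$$E_z(u,v)=\int_\Omega a\nabla u\cdot\nabla v+(c+z\rho)uv .$$
When $B=0$ and $z\ge0$, the Dirichlet-to-Neumann form is $\Lambda_z(f,g)=E_z(P_zf,G)$, where $G\in H^1$ is any extension of $g$. It is bounded and symmetric on $H^{1/2}(\partial\Omega)$. For $f\in H^{3/2}$ it equals $\int_{\partial\Omega}g\,a\partial_\nu P_zf$. We write $N_\gamma$ for this form when $a=\gamma$ and $c=z=0$.

The product rule gives, for $w\in H^1$ and $u,v\in C^1(\overline\Omega)$,
$$E_z(wu,wv)=\int_\Omega aw^2\,\nabla u\cdot\nabla v+E_z(w,wuv).\tag{5}$$
In particular, let $B=0$ and $w=P_zf$, and let $\phi$ be smooth and vanish on $\operatorname{supp}f$. Then $w\phi^2\in H_0^1$, and we get Caccioppoli's identity
$$E_z(\phi w,\phi w)=\int_\Omega a|\nabla\phi|^2w^2.\tag{6}$$

## 3. Proof of Theorem 1

### Step 1. Removing time

In this step the two equations may have different orders and nonzero drifts.

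**Lemma 2.** *If (2) holds, then for all large $s$ and all $\eta\in H^{3/2}(\partial\Omega)$,*
$$a_1\partial_\nu P^1_{s^{\alpha_1}}(\chi\eta)=a_2\partial_\nu P^2_{s^{\alpha_2}}(\chi\eta)\quad\text{on }\Gamma_{\rm out}.$$

*Proof.* First consider one equation. Fix $\theta\in(\pi/2,\pi)$ with $\alpha\theta<\pi$. For $z=|z|e^{i\omega}$ with $|\omega|\le\alpha\theta$,
$$\operatorname{Re}\big(e^{-i\omega/2}E_z(v,\bar v)\big)=\cos(\omega/2)\,E_{|z|}(v,\bar v).$$
For large $|z|$ this absorbs the drift term. By Lax–Milgram, $(L+z\rho)v=F$ has a unique solution in $H^1_0$, and $|z|\|v\|\le C\|F\|$. Hence $\|v\|_{H^2}\le C\|F\|$. Subtracting a lift of the boundary value shows that $P_z:H^{3/2}\to H^2$ is holomorphic in $z$, with norm $O(|z|)$.

For large $s_0$, the function $M(s)=s^{-2}P_{s^\alpha}$ is therefore holomorphic and $O(|s|^{\alpha-2})$ on the sector $|\arg(s-s_0)|\le\theta$. Integrating upwards along the boundary of the sector, put
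$$K(t)=\frac1{2\pi i}\int e^{st}M(s)\,ds .$$
The integral converges locally uniformly for $|\arg t|<\theta-\pi/2$, so $K$ is analytic on $(0,\infty)$. For $\sigma>s_0$, since $\alpha<2$,
$$\int_0^\infty e^{-\sigma t}\|K(t)\|_{H^{3/2}\to H^2}\,dt\le C\int_0^\infty\frac{(1+r)^{\alpha-2}\,dr}{\sigma-s_0+r|\cos\theta|}<\infty .$$
Fubini's theorem and Cauchy's formula give $\widehat K(\sigma)=M(\sigma)$. Thus $u=K*\Phi''$. Here functions are extended by zero to $t<0$; a possible point mass of $\psi_1''$ at $0$ is harmless.

Now (2) says that the locally finite sum $\sum y_k$ vanishes on $(0,T_0)$, where
$$y_k=\psi_k''*\big(a_1\partial_\nu K_1-a_2\partial_\nu K_2\big)(\chi\eta_k)\big|_{\Gamma_{\rm out}} .$$
Since $\operatorname{supp}\psi_k''\subset[t_{2k-2},t_{2k-1}]$, the function $y_k$ vanishes before $t_{2k-2}$ and is analytic after $t_{2k-1}$. If $y_1,\dots,y_{k-1}$ vanish identically, then $y_k=0$ on $(0,t_{2k})$, and hence everywhere. By induction all $y_k$ vanish. Take Laplace transforms, divide by $\widehat\psi_k(s)>0$, and use the density of the span of the $\eta_k$. ∎

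For the rest of this section, $B=0$, $\alpha_1=\alpha_2$, and functions are real. Let $\mathcal D(\Gamma)$ consist of those traces of smooth functions that are supported in $\Gamma$. Lemma 2 gives $z_0>0$ such that
$$\Lambda^1_z(f,g)=\Lambda^2_z(f,g)\qquad\text{for }z>z_0,\ f\in\mathcal D(\Gamma'),\ g\in\mathcal D(\Gamma_{\rm out}).\tag{7}$$

### Step 2. Passing to the whole boundary

**Lemma 3.** *If $z>z_0$ and $f,g\in H^{1/2}(\partial\Omega)$ have disjoint supports, then $\Lambda^1_z(f,g)=\Lambda^2_z(f,g)$.*

*Proof.* Let $A=\rho^{-1}L$ be the Dirichlet operator in $L^2(\rho\,dx)$. It is positive and self-adjoint, with compact resolvent. The definitions give
$$P_z=A(A+z)^{-1}P_0,\qquad \Lambda_z(f,g)-\Lambda_y(f,g)=(z-y)(P_zf,P_yg)_\rho.\tag{8}$$

The functions $P_yg$ with $y>z_0$ and $g\in\mathcal D(\Sigma)$ span a dense subspace of $L^2$. Indeed, let $h$ be orthogonal to them, and let $h_\lambda$ be its projections onto the eigenspaces of $A$. The meromorphic function
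$$y\mapsto\sum_\lambda\frac{\lambda}{\lambda+y}(P_0g,h_\lambda)_\rho$$
vanishes for $y>z_0$, so its residues vanish. By Green's formula these are $-\int_{\partial\Omega}g\,a\partial_\nu h_\lambda$. Thus $h_\lambda$ has zero Cauchy data on $\Sigma$, and $h_\lambda=0$ by unique continuation.

By (7), (8) and symmetry,
$$(P^1_zf,P^1_yg)_{\rho_1}=(P^2_zf,P^2_yg)_{\rho_2}\tag{9}$$
for $f\in\mathcal D(\Gamma')\cup\mathcal D(\Gamma_{\rm out})$, $g\in\mathcal D(\Sigma)$ and $y,z>z_0$. The case $y=z$ follows by continuity.

Taking $f\in\mathcal D(\Sigma)$ shows that $P^1_yg\mapsto P^2_yg$ extends to a unitary map $U:L^2(\rho_1dx)\to L^2(\rho_2dx)$. Then (9) and density give $UP_z^1f=P_z^2f$ for $f\in\mathcal D(\Gamma')\cup\mathcal D(\Gamma_{\rm out})$. By a partition of unity and approximation, this holds for every $f\in H^{1/2}$. So (9) holds for all $f,g$, and (8) shows that $\Lambda^1_z-\Lambda^2_z$ is independent of $z>z_0$.

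It remains to show that $\Lambda_z(f,g)\to0$ as $z\to\infty$ when the supports are disjoint. Choose an extension $G$ of $g$ and smooth cutoffs $\phi,\tilde\phi$, all vanishing near $\operatorname{supp}f$, with $\phi=1$ near $\operatorname{supp}G$ and $\tilde\phi=1$ on $\operatorname{supp}\phi$. Cauchy–Schwarz and two applications of (6) give, for $z\ge1$,
$$\Lambda_z(f,g)^2=E_z(\phi P_zf,G)^2\le Cz\|\tilde\phi P_zf\|^2\le C\|P_zf\|^2 .$$
The right side tends to $0$ by the first formula in (8). ∎

The construction of $U$ is the classical argument that a Weyl function determines an operator up to unitary equivalence. For the density statement, compare [BR].

### Step 3. Folding

**Lemma 4.** *Let $R$ be a bounded symmetric bilinear form on $H^{1/2}(\partial\Omega)$. Suppose that $R(1,\cdot)=0$, and that $R(f,g)=0$ whenever $f,g$ have disjoint supports. Then $R=0$.*

*Proof.* A uniformly convergent sequence with bounded Lipschitz constants converges in $H^{1/2}(\partial\Omega)$. This follows by dominated convergence in $\iint|f(x)-f(y)|^2|x-y|^{-d}$, because $|x-y|^{2-d}$ is integrable on $\partial\Omega\times\partial\Omega$.

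For Lipschitz $f$, the functions $(f-\varepsilon)^+$ and $f^-$ have disjoint supports. Letting $\varepsilon\downarrow0$ gives $R(f^+,f^-)=0$. So $R(f,f)$ is unchanged when $f$ is replaced by $|f|$. It is also unchanged when a constant is added to $f$.

Given a Lipschitz $f_0$ with $0\le f_0\le1$, put $f_n=|f_{n-1}-2^{-n}|$. Then $0\le f_n\le2^{-n}$, and the Lipschitz constants do not increase. Therefore
$$R(f_0,f_0)=R(f_n,f_n)\to0 .$$
Rescaling, polarization and density finish the proof. ∎

The lemma is suggested by the Douglas formula, in which a Dirichlet-to-Neumann form has no local part.

### Step 4. Conclusion

We use the following result, proved in Section 4.

**Proposition 5.** *If $\gamma_1,\gamma_2\in C^1(\overline\Omega)$ are positive and $N_{\gamma_1}=N_{\gamma_2}$, then $\gamma_1=\gamma_2$.*

For $z>z_0$, let $w=P_z1$. The maximum principle gives $0\le w\le1$, so $w\in W^{2,p}\subset C^1(\overline\Omega)$. To see that $w>0$, let $h\in W^{2,p}\cap H_0^1$ solve $(L-c)h=c+z\rho$. Then $(L+z\rho)e^{-h}=-a|\nabla h|^2e^{-h}\le0$, so $w\ge e^{-h}$.

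We now make the classical ground-state substitution. With $\gamma=aw^2$, identity (5) becomes
$$E_z(wu,wv)=\int_\Omega\gamma\nabla u\cdot\nabla v+\int_{\partial\Omega}(a\partial_\nu w)\,uv,\tag{10}$$
and extends by density to $u,v\in H^1$. Hence $P_zf/w$ solves $\operatorname{div}(\gamma\nabla u)=0$ with trace $f$, and
$$\Lambda_z(f,g)=N_\gamma(f,g)+\int_{\partial\Omega}(a\partial_\nu w)\,fg .$$
The last term vanishes for disjoint supports, and $N_\gamma(1,\cdot)=0$. Lemmas 3 and 4 therefore give $N_{\gamma_1}=N_{\gamma_2}$. By Proposition 5, $a_1w_1^2=a_2w_2^2$.

Thus $\kappa:=w_2/w_1=\sqrt{a_1/a_2}$ is independent of $z$ and equals $1$ on $\partial\Omega$. By (10),
$$E^1_z(u,v)=E^2_z(\kappa u,\kappa v)\qquad(u\in H^1,\ v\in H^1_0).$$
Taking $u=1$ gives $c_1+z\rho_1=\kappa L_2\kappa+z\kappa^2\rho_2$ for all $z>z_0$. This proves (3).

If $a_1=a_2$ or $\rho_1=\rho_2$, then $\kappa=1$. If $c_1=c_2=c$, test $L_2\kappa=c/\kappa$ against $\kappa-1$:
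$$\int_\Omega a_2|\nabla\kappa|^2+c\,(\kappa-\kappa^{-1})(\kappa-1)=0 .$$
Both terms are nonnegative, so again $\kappa=1$. By (3), the triples are equal. ∎

## 4. Proof of Proposition 5

The statement is due to Brown and Uhlmann [BU] for $d=2$, and to Haberman and Tataru [HT] for $d\ge3$.

Our planar proof uses the first-order system of [BU] and Bukhgeim's phase [Bu], a combination found in [LTV]. It averages over the critical point, as in [BIY]. For $d\ge3$ we use the solutions of [SU] and the norms of [HT] on Hähner's shifted lattice [Hä]. Periodic versions of these norms also appear in [Bo]. We average over a single parameter, across many scales (compare [Ha]).

After a dilation, write $\gamma_j=e^{2\ell_j}$ with $\ell_j\in C_c^1(\mathbb B)$, where the unit ball $\mathbb B$ contains $\overline\Omega$. The two extensions need not agree outside $\Omega$.

### 4.1. The plane

Identify $\mathbb R^2$ with $\mathbb C$. For one conductivity, put $b=-\partial\ell$. Suppose that $X,Y\in L^2(\mathbb B)$ solve
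$$\bar\partial X=bY,\qquad \partial Y=\bar bX.\tag{11}$$
Then $\bar\partial(e^{-\ell}X)=\partial(e^{-\ell}Y)$, so $(X,Y)=e^\ell(\partial u,\bar\partial u)$ for some $u\in H^1(\mathbb B)$. Also $\bar\partial(e^\ell X)+\partial(e^\ell Y)=0$, which says that $\operatorname{div}(\gamma\nabla u)=0$.

The hypothesis gives $\int_\Omega(\gamma_1-\gamma_2)\nabla u_1\cdot\nabla\bar u_2=0$ for such solutions. That is,
$$\int h\,(X_1\bar X_2+Y_1\bar Y_2)=0,\qquad h:=1_\Omega(\gamma_1-\gamma_2)e^{-\ell_1-\ell_2}.\tag{12}$$

**The phase.** For $y\in\mathbb B$ and $\tau\ge2$, put
$$\varphi(x)=(x-y)^2,\qquad \Theta=e^{\tau(\varphi-\bar\varphi)}=e^{4i\tau(x_1-y_1)(x_2-y_2)}.$$
For $f\in L^2(\mathbb B)$, extended by zero,
$$\int f\Theta\,dx=\frac{\pi}{2\tau}(S_\tau f)(y),\qquad \int_{\mathbb B}\|f\Theta\|^2_{H^{-1}(\mathbb R^2)}\,dy\le C\,\frac{\log\tau}{\tau^2}\|f\|^2.\tag{13}$$
Here $S_\tau$ is the Fourier multiplier $e^{-i\xi_1\xi_2/(4\tau)}$, so $S_\tau f\to f$ in $L^2$. The first formula follows by taking the Fourier transform of $e^{4i\tau x_1x_2}$. For the second, $|\widehat{f\Theta}|$ is the modulus of the transform of $fe^{4i\tau x_1x_2}$, translated by $4\tau(y_2,y_1)$. Now use Plancherel's theorem and
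$$\sup_\xi\int_{\mathbb B}\frac{dy}{1+|\xi-4\tau y|^2}\le C\,\frac{\log\tau}{\tau^2}.$$

**Solutions.** Let $T$ and $\bar T$ be the operators on $L^2(\mathbb B)$ with convolution kernels $1/(\pi x)$ and $1/(\pi\bar x)$. They are right inverses of $\bar\partial$ and $\partial$. They map boundedly into $H^1_{\rm loc}(\mathbb R^2)$, so they are compact on $L^2(\mathbb B)$. Both satisfy
$$\Big|\int f\,Tg\Big|=\Big|\int g\,Tf\Big|\le C\|f\|_{H^{-1}}\|g\|.\tag{14}$$

The pair $X=e^{\tau\varphi}(1+s)$, $Y=e^{\tau\bar\varphi}r$ solves (11) provided that
$$s=T(b\bar\Theta r),\qquad r=\bar T(\bar b\Theta)+(\bar T\,\bar b\Theta\,T)(b\bar\Theta r).$$
By (13) for test functions, and then by density, $\int f\Theta\to0$ uniformly in $y$ for each $f\in L^1(\mathbb B)$. Approximating $T$ and $\bar T$ by finite-rank operators shows that $\bar T\,\bar b\Theta\,T\to0$ in operator norm, uniformly in $y$. For large $\tau$, a Neumann series and (14) give a solution with
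$$\|r\|+\|s\|\le C\|\bar b\Theta\|_{H^{-1}}.$$

**Conclusion.** Use these solutions for $\gamma_1$, and those with $\tau$ replaced by $-\tau$ for $\gamma_2$. Then (12) reads
$$\int h\Theta(1+s_1)(1+\bar s_2)+\int h\bar\Theta\, r_1\bar r_2=0 .$$
Apply (14) to the two terms linear in $s_1,\bar s_2$, and Cauchy–Schwarz to the quadratic terms. This gives
$$\Big|\int h\Theta\Big|\le C\big(\|h\Theta\|_{H^{-1}}^2+\|\bar b_1\Theta\|_{H^{-1}}^2+\|b_2\Theta\|_{H^{-1}}^2\big).$$
Integrating in $y$ and using (13), we get $\|S_\tau h\|_{L^1(\mathbb B)}\le C\tau^{-1}\log\tau$. Hence $h=0$. ∎

### 4.2. Dimension at least three

**Boundary values.** Suppose that $\gamma_1-\gamma_2\ge\delta>0$ on a ball $W$ centred on $\partial\Omega$. Choose an $H^1$-orthonormal sequence $u_n$ of real $\gamma_1$-solutions whose traces $f_n$ are supported in a smaller concentric ball. By compactness, $u_n\to0$ in $L^2$. By (6), $\nabla u_n\to0$ in $L^2(\Omega\setminus W)$. Hence $\liminf\int_\Omega(\gamma_1-\gamma_2)|\nabla u_n|^2\ge\delta$. This contradicts Dirichlet's principle, which gives
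$$\int_\Omega\gamma_1|\nabla u_n|^2=N_{\gamma_2}(f_n,f_n)\le\int_\Omega\gamma_2|\nabla u_n|^2 .$$
By symmetry, $\ell_1=\ell_2$ on $\partial\Omega$.

**An integral identity.** Call $f=\operatorname{div}F+V$ a *potential* if $F,V$ are bounded and compactly supported in $\mathbb B$. It acts on $W^{1,1}$ functions by $\langle f,\phi\rangle=\int V\phi-F\cdot\nabla\phi$. Define the potentials
$$q_j=\Delta\ell_j+|\nabla\ell_j|^2,\qquad q=\operatorname{div}\big(1_\Omega\nabla(\ell_1-\ell_2)\big)+1_\Omega\big(|\nabla\ell_1|^2-|\nabla\ell_2|^2\big).$$
Pointwise,
$$\gamma_j\nabla(e^{-\ell_j}v)\cdot\nabla(e^{-\ell_j}\phi)=\nabla v\cdot\nabla\phi-\nabla\ell_j\cdot\nabla(v\phi)+|\nabla\ell_j|^2v\phi .$$
So if $v_j\in H^1(\mathbb B)$ solves $(-\Delta+q_j)v_j=0$, then $e^{-\ell_j}v_j$ is a $\gamma_j$-solution. Integrate the identity over $\Omega$ with $(v,\phi)=(v_1,v_2)$. The left side becomes $N_{\gamma_j}(e^{-\ell_j}v_1,e^{-\ell_j}v_2)$, which does not depend on $j$. Subtracting the two identities gives
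$$\langle q,v_1v_2\rangle=0.\tag{15}$$

**Norms.** Fix $k\in\mathbb R^d$, and choose orthonormal coordinates with $k\perp e_1,e_2$. For $\tau\ge1+|k|$, put
$$\zeta_j=\tfrac i2k+(-1)^j(\sigma e_1+i\tau e_2),\qquad \sigma=\sqrt{\tau^2+|k|^2/4}.$$
Then $\zeta_j\cdot\zeta_j=0$ and $\zeta_1+\zeta_2=ik$. The operator $-\Delta-2\zeta_j\cdot\nabla$ has symbol
$$m_j(\xi)=|\xi|^2+k\cdot\xi+2(-1)^j(\tau\xi_2-i\sigma\xi_1).$$

On $Q=(-\pi,\pi)^d$, take Fourier coefficients in the orthonormal basis $(2\pi)^{-d/2}e^{i\xi\cdot x}$, $\xi\in\mathbb Z^d+e_1/2$. On this lattice $|\xi_1|\ge1/2$. Also $|m_j|\ge|\xi|^2/2$ when $|\xi|\ge8\tau$. Therefore
$$|m_j|\ge\tau,\qquad |\xi|^2\le64\tau|m_j|.\tag{16}$$
Define the dual pair of norms
$$\|r\|_j^2=\sum|m_j||\hat r|^2,\qquad \|f\|_{j,*}^2=\sum|m_j|^{-1}|\hat f|^2 .$$
By (16), $\|r\|\le\tau^{-1/2}\|r\|_j$ and $\|\nabla r\|\le8\tau^{1/2}\|r\|_j$. Thus every potential satisfies
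$$|\langle f,rs\rangle|\le\big(16\|F\|_\infty+\tau^{-1}\|V\|_\infty\big)\|r\|_j\|s\|_{j'}\qquad(j,j'\in\{1,2\}),\tag{17}$$
and the same bound holds for $\langle f,r\bar s\rangle$.

**Solutions.** For $f=q_j$, the field $F=\nabla\ell_j$ is continuous. We can make $\|F\|_\infty$ as small as we like by moving the divergence of a smooth approximation into $V$. By (17), for large $\tau$ multiplication by $q_j$ has norm at most $1/2$ from $\|\cdot\|_j$ to $\|\cdot\|_{j,*}$.

The multiplier $m_j(D)$ is an isometric isomorphism between these two spaces. So $(m_j(D)+q_j)r_j=-q_j$ has a solution with $\|r_j\|_j\le2\|q_j\|_{j,*}$. Then $v_j=e^{\zeta_j\cdot x}(1+r_j)$ solves $(-\Delta+q_j)v_j=0$ in $Q$.

Insert these solutions into (15), and apply (17) to the potential $q_0=e^{ik\cdot x}q$. We obtain
$$|\langle q,e^{ik\cdot x}\rangle|=|\langle q_0,r_1+r_2+r_1r_2\rangle|\le C\sum_{j=1}^2\big(\|q_j\|_{j,*}^2+\|\bar q_0\|^2_{j,*}\big).\tag{18}$$

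**Averaging.** We claim that, for every potential $f$,
$$\frac1{\log n}\int_n^{n^2}\|f\|_{j,*}^2\,\frac{d\tau}\tau\longrightarrow0\qquad(n\to\infty).\tag{19}$$
Put
$$A_n(\xi)=\frac1{\log n}\int_n^{n^2}\frac{|\xi|^2}{|m_j(\xi)|}\,\frac{d\tau}\tau .$$
We have $\sum|\xi|^{-2}|\hat f|^2<\infty$ and $A_n(\xi)\le|\xi|^2/n$. By dominated convergence, it suffices to bound $A_n(\xi)$ uniformly for $|\xi|\ge2|k|$.

For such $\xi$, we have $\beta:=|\xi|^2+k\cdot\xi\ge|\xi|^2/2$. Write $\operatorname{Re}m_j=\beta(1-t)$, where $t$ is a constant multiple of $\tau$. With (16), this gives
$$\frac{|\xi|^2}{|m_j|}\le\min\Big(\frac2{|1-t|},\,64n^2\Big).$$
The range $|1-t|\ge1/2$ contributes at most $4$ to $A_n$. The remaining range contributes at most
$$\frac1{\log n}\int_{1/2}^{3/2}\min\Big(\frac2{|1-t|},\,64n^2\Big)\frac{dt}t\le C .$$
This proves (19).

**Conclusion.** Averaging (18) gives $\langle q,e^{ik\cdot x}\rangle=0$ for every $k$, so $q=0$. Testing against $e^{\ell_1+\ell_2}(\ell_1-\ell_2)$ yields
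$$\int_\Omega e^{\ell_1+\ell_2}|\nabla(\ell_1-\ell_2)|^2=0 .$$
Since $\ell_1=\ell_2$ on $\partial\Omega$, they agree in $\Omega$. This completes the proofs of Proposition 5 and Theorem 1. ∎

## 5. The companion theorem on drifts

The same reduction gives [KLLY, Theorem 2.3], with Lemma 2 replacing the holomorphic iteration of [KLLY, §3.2]. For this result only, we quote an inverse theorem, which the original proof also uses.

> **Pohjola** [P, Theorem 1.1]. On a bounded Lipschitz domain in $\mathbb R^d$, $d\ge3$, the Dirichlet-to-Neumann map of $-\Delta+V\cdot\nabla$ determines a real field $V\in C^{0,\mu}(\overline\Omega)$, provided $2/3<\mu\le1$.

**Theorem 6.** *Let $d\ge3$, $a_j=1$, $c_j=0$, $\chi=1$ and $\Gamma_{\rm out}=\partial\Omega$. Let $\rho_j$ be admissible, $\alpha_j\in(0,2)$, and $B_j\in C^{0,\mu}(\overline\Omega)$ with $2/3<\mu<1$. Then (2) implies $(\alpha_1,\rho_1,B_1)=(\alpha_2,\rho_2,B_2)$.*

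*Proof.* For large $s$, write $P^j=P^j_{s^{\alpha_j}}$ and $w_j=P^j1$. As in Step 4, $w_j$ is positive. It lies in $W^{2,r}$ for every $r<\infty$, hence in $C^{1,\mu}(\overline\Omega)$. For $f\in H^{3/2}$, the function $v=P^jf/w_j$ has trace $f$ and satisfies
$$-\Delta v+(B_j-2\nabla\log w_j)\cdot\nabla v=0,\qquad \partial_\nu v=\partial_\nu P^jf-f\,\partial_\nu P^j1 .$$
By Lemma 2, this flux does not depend on $j$. Pohjola's theorem gives $B_1-B_2=2\nabla\log\kappa$, where $\kappa=w_1/w_2$. Since $\kappa=1$ on $\partial\Omega$, it follows that $\kappa$ is independent of $s$.

The product rule gives $L_1(\kappa w_2)=\kappa L_2w_2+w_2L_1\kappa$. Therefore
$$s^{\alpha_2}\rho_2-s^{\alpha_1}\rho_1=\kappa^{-1}L_1\kappa\quad\text{for all large }s.$$
The right side is independent of $s$, so $\alpha_1=\alpha_2$, $\rho_1=\rho_2$ and $L_1\kappa=0$. The maximum principle gives $\kappa=1$, and hence $B_1=B_2$. ∎

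## References

- [AS] S. Avdonin, T. Seidman, Identification of $q(x)$ in $u_t=\Delta u-qu$ from boundary observations, *SIAM J. Control Optim.* 33 (1995).
- [BR] J. Behrndt, J. Rohleder, An inverse problem of Calderón type with partial data, *Comm. PDE* 37 (2012).
- [BIY] E. Blåsten, O. Imanuvilov, M. Yamamoto, Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials, *Inverse Probl. Imaging* 9 (2015).
- [Bo] C. Bombach, Uniqueness in the Calderón problem via infinitesimally bounded potentials, arXiv:1608.07104.
- [BU] R. Brown, G. Uhlmann, Uniqueness in the inverse conductivity problem for nonsmooth conductivities in two dimensions, *Comm. PDE* 22 (1997).
- [Bu] A. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, *J. Inverse Ill-Posed Probl.* 16 (2008).
- [CK1] B. Canuto, O. Kavian, Determining coefficients in a class of heat equations via boundary measurements, *SIAM J. Math. Anal.* 32 (2001).
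- [CK2] B. Canuto, O. Kavian, Determining two coefficients in elliptic operators via boundary spectral data: a uniqueness result, *Boll. Unione Mat. Ital. B* (8) 7 (2004).
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [Ha] B. Haberman, Unique determination of a magnetic Schrödinger operator with unbounded magnetic potential from boundary data, *IMRN* (2018).
- [HT] B. Haberman, D. Tataru, Uniqueness in Calderón's problem with Lipschitz conductivities, *Duke Math. J.* 162 (2013).
- [Hä] P. Hähner, A periodic Faddeev-type solution operator, *J. Differential Equations* 128 (1996).
- [Hö] L. Hörmander, Uniqueness theorems for second order elliptic differential equations, *Comm. PDE* 8 (1983).
- [K] Y. Kian, Simultaneous determination of coefficients, internal sources and an obstacle of a diffusion equation from a single measurement, arXiv:2007.08947.
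- [KLLY] Y. Kian, Z. Li, Y. Liu, M. Yamamoto, Unique determination of several coefficients in a fractional diffusion(-wave) equation by a single measurement, arXiv:1907.02430. Published as: The uniqueness of inverse problems for a fractional equation with a single measurement, *Math. Ann.* 380 (2021). We follow the arXiv numbering.
- [KOSY] Y. Kian, L. Oksanen, E. Soccorsi, M. Yamamoto, Global uniqueness in an inverse problem for time fractional diffusion equations, *J. Differential Equations* 264 (2018).
- [LTV] E. Lakshtanov, J. Tejero, B. Vainberg, Uniqueness in the inverse conductivity problem for complex-valued Lipschitz conductivities in the plane, arXiv:1703.04905.
- [P] V. Pohjola, A uniqueness result for an inverse problem of the steady state convection-diffusion equation, *SIAM J. Math. Anal.* 47 (2015); arXiv:1405.6864.
- [SU] J. Sylvester, G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, *Ann. of Math.* 125 (1987).
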